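\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ud}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HH}{\mathrm{({\bf H})}}
\DeclareMathOperator{\sgn}{sgn}

\title[Reflected L\'evy processes with a measurable rate of refraction]{On reflected spectrally negative L\'evy processes with a measurable rate of refraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a spectrally negative L\'evy process that is reflected at zero and refracted at a level-dependent rate $\phi$. The known resolvent formulae for this process require $\phi$ to be nondecreasing, and either a step function or locally Lipschitz. We prove strong existence and pathwise uniqueness, and compute the resolvent with level-dependent killing, for every locally integrable $\phi$ whose positive part has local norm less than one with respect to the scale function. The constant one is optimal for every driving process without a Gaussian part. For nonnegative rates and paths of unbounded variation, we also give a necessary and sufficient condition for existence.

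\medskip
\noindent \textbf{Key words:} L\'evy processes; scale functions; resolvents; singular drift; pathwise uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the process obtained from a spectrally negative L\'evy process $X$ by reflecting it at zero and subtracting a drift that depends on the current level:
\[
\ud V_t=\ud X_t-\phi(V_t)\,\ud t+\ud R_t .
\]
Here $R$ is the least push that keeps $V$ nonnegative. The choice $\phi=\delta1_{(b,\infty)}$, $\delta\geq0$, gives the \emph{refracted-reflected} process of P\'erez and Yamazaki \cite{PY}, which builds on the refracted process of Kyprianou and Loeffen \cite{KL}. The main result of \cite{PY}, Theorem 4.1 there, expresses the resolvent of $V$ through scale functions.

That result has since been extended. Czarna et al.\ \cite{CPRY} treated, without reflection, rates that are nondecreasing and are either step functions or locally Lipschitz. Palmowski et al.\ \cite{PSP} added reflection, as well as level-dependent killing in the sense of Li and Palmowski \cite{LP}, under the same assumption on $\phi$. To our knowledge theirs is the most general resolvent formula available for $V$. In other directions, Noba and Yano \cite{NY} joined two different L\'evy processes at one level by excursion theory, and Noba and P\'erez \cite{NP} killed $X$ itself by general additive functionals. We do not pursue these two directions.

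Monotonicity is restrictive in the models that motivate the process. In insurance, $\phi$ is a dividend rate and $R$ is injected capital. Paying dividends on a band of surplus levels, or raising the premium above a threshold, already violates it. So does a queue whose net input rate goes up and down with the workload.

Irregular drifts have also been studied for equations without reflection. For symmetric stable noise of index $\alpha\in(1,2)$, strong well-posedness holds for bounded measurable drifts (Tanaka et al.\ \cite{TTW}, Pilipenko \cite{Pi}) and for measures of Kato class (Mytnik and Weinberger \cite{MW}). Butkovsky and Gallay \cite{BG} obtained strong existence for integrable time-dependent drifts, under a regularity assumption on the L\'evy noise. We need the jumps to be one-sided, but assume nothing else about them.

Our objective is to construct $V$ and compute its resolvent with no monotonicity, continuity, sign or boundedness assumption on $\phi$. With $W$ the scale function of $X$, we ask only that $\phi$ be locally integrable and that
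\begin{equation}\label{rho}
\rho_a(\phi):=\lim_{\varepsilon\downarrow0}\ \sup_{0\leq x\leq a}\int_{[0,\varepsilon\wedge x]}\phi^+(x-z)\,W(\ud z)<1,\qquad a>0.
\end{equation}
For paths of unbounded variation, this allows every locally bounded Borel function. It also allows every locally integrable \emph{upward} drift, however singular it is relative to the scaling of the noise. Under this condition we prove strong existence and pathwise uniqueness (Theorem \ref{thm_exist}), and obtain the resolvent jointly with the Laplace transform of $R$ (Theorem \ref{thm_resolvent}). If $X$ has no Gaussian part, there is a rate with $\rho_a=1$ for which no solution exists (Theorem \ref{thm_sharp}).

The difficulty is that the earlier approach, by approximation with paths of bounded variation and with step functions, relies on monotonicity. We reverse the order of the argument. We first show that the occupation density of \emph{any} solution satisfies a Volterra equation in the terminal variable, and deduce existence and uniqueness afterwards.

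Several of our tools are borrowed. Equations of this kind describe stationary laws of storage processes \cite{BRT}. Condition \eqref{rho} is a smallness condition of Khas'minskii type \cite{Kh}. To remove any such condition on $\phi^-$, we adapt inequalities of Kato \cite{Ka} and Brezis and Strauss \cite{BS} to the scale function. Taking the maximum of two solutions is a classical route to pathwise uniqueness; see \cite{Pi,ZX} for equations with jumps. Our construction follows the monotone scheme of Gy\"ongy and Pardoux \cite{GP}, which is also used in \cite{BG}.

Section \ref{sec_process} defines the process and states the existence and uniqueness theorem. Section \ref{sec_scale} develops the inequalities for scale functions and the identity for occupation measures. Section \ref{sec_resolvent} computes the resolvent and proves uniqueness, and Section \ref{sec_injection} treats dividends and capital injection. Section \ref{sec_sharp} discusses sharpness. The construction of the process is given in the appendix.

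\section{Reflected L\'evy processes with a measurable rate}\label{sec_process}

\subsection{Spectrally negative L\'evy processes}
Let $X$, with $X_0=0$, be a L\'evy process with respect to a filtration satisfying the usual conditions. We assume that it has no positive jumps and that its paths are not monotone. Its Laplace exponent is
\[
\psi(\theta):=\log\E\big(e^{\theta X_1}\big)=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(-\infty,0)}\big(e^{\theta u}-1-\theta u1_{\{u>-1\}}\big)\Pi(\ud u),\qquad\theta\geq0,
\]
and $\Phi(0)$ denotes the largest zero of $\psi$. In the case of bounded variation, $X_t=ct-S_t$ with $c>0$ and $S$ a driftless subordinator.

For $q\geq0$, the scale function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(\theta)-q)$ for large $\theta$. Put $W:=W^{(0)}$. We use the following facts; see Section 8.2 of \cite{K} and Lemmas 3.1 and 3.2 of \cite{KKR}. The Stieltjes measure of $W$ satisfies
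\begin{equation}\label{W_measure}
W(\ud z)=W(0)\delta_0(\ud z)+W'(z)\,\ud z,\qquad\int_{[0,\infty)}e^{-\theta z}W(\ud z)=\frac{\theta}{\psi(\theta)},\quad\theta>\Phi(0).
\end{equation}
Here $W(0)=1/c$ in the case of bounded variation, and $W(0)=0$ otherwise. The right derivative $W'$ is the product of $W$ and a finite nonincreasing function on $(0,\infty)$. Hence it is bounded on compact subsets of $(0,\infty)$ and has at most countably many discontinuities. If $\sigma>0$, it is also bounded near zero.

\subsection{Definition of the process}
Let $\phi:[0,\infty)\to\R$ be Borel and $x\geq0$. We consider the equation
\begin{equation}\label{sde}
V_t=x+X_t-L_t+R_t,\qquad L_t:=\int_0^t\phi(V_s)\,\ud s,\qquad R_t:=\sup_{0\leq s\leq t}(L_s-x-X_s)^+ .
\end{equation}
By Skorokhod's lemma, the formula for $R$ is equivalent to the following: $V\geq0$, and $R$ is nondecreasing and right-continuous with $R_0=0$ and with $\ud R$ carried by $\{t:V_t=0\}$. Note that
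\begin{equation}\label{jump}
V_t=(V_{t-}+\Delta X_t)^+ .
\end{equation}
Set $T_a:=\inf\{t\geq0:V_t\geq a\}$ for $a\geq x$. By \eqref{jump}, $V_{T_a}=a$ whenever $T_a<\infty$.

A \emph{global solution} is an adapted c\`adl\`ag process for which $\int_0^t|\phi(V_s)|\ud s<\infty$ and \eqref{sde} holds for all $t\geq0$. A \emph{solution up to $a$} is stopped at $T_a$, and these conditions are required only for finite $t\leq T_a$. A solution is \emph{strong} if it is adapted to the augmented filtration of $X$. We write $\E_x$ to indicate the initial value of $V$.

Our hypothesis is
\[
\HH\qquad\phi\text{ is locally integrable on }[0,\infty),\text{ and }\rho_a(\phi)<1\text{ for every }a>0,
\]
with $\rho_a$ as in \eqref{rho}. Since $\rho_a(\phi)\geq W(0)\sup_{[0,a]}\phi^+$, it implies that $1-W(0)\phi>0$ everywhere.

\begin{remark}\label{rem_H}
Let $\phi$ be locally integrable.
\begin{itemize}
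\item[(i)] If $\phi$ is locally bounded from above, then $\rho_a(\phi)=W(0)\sup_{[0,a]}\phi^+$. So $\HH$ holds for every such $\phi$ if $X$ is of unbounded variation. If $X$ is of bounded variation, $\HH$ says that $\sup_{[0,a]}\phi<c$ for all $a$. For $\phi=\delta1_{(b,\infty)}$ this is the condition $\delta<c$ of \cite{KL,PY}.
\item[(ii)] If $\sigma>0$, then $\HH$ always holds, because $W'$ is bounded near zero.
\item[(iii)] If $\psi(\theta)=\theta^\alpha$ with $1<\alpha<2$, then $W'(z)=z^{\alpha-2}/\Gamma(\alpha-1)$. By H\"older's inequality, $\HH$ holds if $\phi^+$ is locally in $L^p$ for some $p>1/(\alpha-1)$. Nothing more is required of $\phi^-$.
\end{itemize}
\end{remark}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm_exist}
Assume $\HH$ and let $0\leq x\leq a$.
\begin{itemize}
\item[(i)] Equation \eqref{sde} has a strong solution up to $a$.
\item[(ii)] Any two solutions up to $a$ on the same filtered space, with the same $x$ and $X$, are indistinguishable.
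\end{itemize}
\end{theorem}
\begin{proof}
For (i), see Appendix \ref{app}, which uses only Section \ref{sec_scale}. Part (ii) is proved in Section \ref{sec_unique}.
\end{proof}

By (ii), the solutions for different $a$ are consistent. They define a unique process $V$ on $[0,\zeta)$, where $\zeta:=\lim_{a\to\infty}T_a$.

\section{Scale function inequalities and occupation measures}\label{sec_scale}

Fix $a>0$ and write $L^1:=L^1(0,a)$. Relations between functions on $(0,a)$ are understood almost everywhere. For $f$ integrable or nonnegative, let
\[
\cW f(y):=W(0)f(y)+\int_y^aW'(z-y)f(z)\,\ud z,\qquad\cI f(y):=\int_y^af(z)\,\ud z .
\]
These are positive bounded operators on $L^1$. By Fubini's theorem,
\begin{equation}\label{W_basic}
\cW1_{(0,v)}=W(v-\cdot)\quad(0\leq v\leq a),\qquad\cW\cI f(y)=\int_y^aW(z-y)f(z)\,\ud z .
\end{equation}

The first lemma is an analogue for $\cW$ of the inequalities in \cite{Ka,BS}.

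\begin{lemma}\label{lem_kato}
Let $f\in L^1$ and $u=\cW f$. Then
\begin{itemize}
\item[(i)] $|u|\leq\cW(f\sgn u)$;
\item[(ii)] $\int_{\{y:\,e^{\beta y}u(y)>\lambda\}}e^{\beta y}f(y)\,\ud y\geq0$ for all $\beta>\Phi(0)$ and $\lambda\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\beta>\Phi(0)$. For $n\geq0$, let $W_n$ be the $0$-scale function of $X_t+nt$, and put $\nu_n(\ud z):=e^{-\beta z}W_n(\ud z)$. By \eqref{W_measure}, $\nu_n$ has Laplace transform
\[
\frac1{\xi(s)+n},\qquad\text{where }\ \xi(s):=\frac{\psi(s+\beta)}{s+\beta}>0,\quad s\geq0 .
\]
Hence $n\nu_n$ has mass at most one and converges weakly to $\delta_0$, and $\nu_0-\nu_n=n\nu_0*\nu_n$.

Let $U$ and $P_n$ be the operators $h\mapsto\int_{[0,a-y)}h(y+z)\nu(\ud z)$ on $L^1$, with $\nu=\nu_0$ and $\nu=n\nu_n$ respectively. Composition of such operators corresponds to convolution of the measures. Thus
\[
nU(I-P_n)=n(I-P_n)U=P_n .
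\]
Moreover, $P_n$ is a positive contraction of $L^1$ with $P_n1\leq1$. By continuity of translations, $P_nh\to h$ in $L^1$ for every $h\in L^1$.

Set $\tilde f(y):=e^{\beta y}f(y)$ and $\tilde u(y):=e^{\beta y}u(y)$, so that $\tilde u=U\tilde f$. Let $v:=(\tilde u-\lambda)^+$. We have both $P_nv\geq0$ and $P_nv\geq P_n\tilde u-\lambda$. Using the first bound on $\{\tilde u\leq\lambda\}$ and the second on $\{\tilde u>\lambda\}$ gives
\begin{equation}\label{kato_n}
n(I-P_n)v\leq1_{\{\tilde u>\lambda\}}\,n(I-P_n)\tilde u=1_{\{\tilde u>\lambda\}}P_n\tilde f .
\end{equation}
The left side has a nonnegative integral, so (ii) follows as $n\to\infty$.

For (i), take $\lambda=0$, apply $U$ to \eqref{kato_n} and let $n\to\infty$. This gives $\tilde u^+\leq U(\tilde f1_{\{\tilde u>0\}})$, that is, $u^+\leq\cW(f1_{\{u>0\}})$. Adding the same inequality for $-f$ completes the proof.
\end{proof}

For any Borel $\phi$, define
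\begin{equation}\label{def_g}
g_a^\phi:=\sum_{n\geq0}(\phi^+\cW)^n1 ,
\end{equation}
where $\phi^+$ acts by multiplication. This function takes values in $[1,\infty]$, is nondecreasing in $\phi$, and satisfies $g_a^\phi=1+\phi^+\cW g_a^\phi$.

\begin{lemma}\label{lem_contraction}
Assume $\HH$. Then $g_a^\phi\in L^1$. Moreover, for each $\bar\omega\geq0$ there is $C<\infty$ such that, whenever $u,f\geq0$ and $(1+\phi^+)u,\,f\in L^1$,
\[
u\leq\cW(f+\phi^+u+\bar\omega\,\cI u)\quad\Longrightarrow\quad\int_0^au(y)\,\ud y\leq C\int_0^af(y)\,\ud y .
\]
\end{lemma}
\begin{proof}
For $\beta>\Phi(0)$, use the equivalent norm $\|h\|:=\int_0^ae^{\beta y}|h(y)|\ud y$. Fubini's theorem and \eqref{W_measure} give
\[
\|\cW h\|\leq\frac{\beta}{\psi(\beta)}\|h\|,\qquad\|\cI h\|\leq\frac1\beta\|h\|,\qquad\|\phi^+\cW h\|\leq N_\beta\|h\|,
\]
where $N_\beta:=\sup_{x\leq a}\int_{[0,x]}e^{-\beta z}\phi^+(x-z)W(\ud z)$. The part of this integral over $z>\varepsilon$ is at most $e^{-\beta\varepsilon}\sup_{[\varepsilon,a]}W'\int_0^a\phi^+$. Hence $\limsup_{\beta\to\infty}N_\beta\leq\rho_a(\phi)<1$, and we can choose $\beta$ with $k:=N_\beta+\bar\omega/\psi(\beta)<1$. The series \eqref{def_g} then converges in $L^1$.

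Put $f_1:=f+\phi^+u+\bar\omega\,\cI u\in L^1$. From $u\leq\cW f_1$ we get $\|f_1\|\leq\|f\|+k\|f_1\|$. Therefore $\|u\|\leq\beta\|f\|/((1-k)\psi(\beta))$.
\end{proof}

We now turn to solutions of \eqref{sde}. For a locally bounded Borel function $\omega\geq0$ and $\theta\geq0$, let
\begin{equation}\label{def_E}
\cE_t:=\exp\Big(-\int_0^t\omega(V_s)\,\ud s-\theta R_t\Big).
\end{equation}
For a solution up to $a$, the stopping times
\[
\tau_N:=T_a\wedge N\wedge\inf\Big\{t\geq0:\int_0^t|\phi(V_s)|\,\ud s\geq N\Big\}
\]
increase to $T_a$. On $\{T_a<\infty\}$ they equal $T_a$ for large $N$. The next identity does not require $\HH$.

\begin{lemma}\label{lem_identity}
Let $\phi$ be Borel, let $V$ be a solution up to $a$, and let $\tau\leq\tau_N$ be a stopping time. Put $\mu(B):=\E_x\int_0^\tau\cE_t1_B(V_t)\,\ud t$. Then, as measures on $(0,a)$,
\begin{multline}\label{identity}
\big(1-W(0)\phi(y)\big)\mu(\ud y)=\Big[\E_x\big(\cE_\tau W(V_\tau-y)\big)-W(x-y)\\
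+\int_{(y,a)}\big(W'(z-y)\phi(z)+W(z-y)\omega(z)\big)\mu(\ud z)\Big]\ud y .
\end{multline}
\end{lemma}
\begin{proof}
The measure $\mu$ is carried by $[0,a)$, and $\int(1+|\phi|)\,\ud\mu\leq2N$. Take $h\in C_c^\infty(0,a)$ and set $F(v):=\int h(y)W(v-y)\,\ud y$ for $v\in\R$. Then $F$ is smooth and vanishes on a neighborhood of $(-\infty,0]$. Its derivatives grow at most exponentially, and
\[
F'(v)=W(0)h(v)+\int_0^vh(y)W'(v-y)\,\ud y .
\]
Let $\mathcal A$ be the integro-differential generator of $X$. The function $\mathcal AF$ is continuous and vanishes on $(-\infty,0]$. For large arguments its Laplace transform is $\psi$ times that of $F$, which is the Laplace transform of $h$. So $\mathcal AF=h$.

Apply It\^o's formula to $F(V)$. The continuous part of $R$ contributes nothing, since $F'(0)=0$. At a jump, $F(V_t)=F(V_{t-}+\Delta X_t)$ by \eqref{jump}. Hence $F(V_t)-\int_0^t(h-\phi F')(V_s)\ud s$ is a local martingale on $[0,T_a]$. Since also $F(V_t)\,\ud R_t=0$, integration by parts shows that
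\[
\cE_tF(V_t)-\int_0^t\cE_s\,(h-\phi F'-\omega F)(V_s)\,\ud s
\]
is a local martingale there. It is bounded on $[0,\tau]$, and so
\[
\E_x\big(\cE_\tau F(V_\tau)\big)-F(x)=\int(h-\phi F'-\omega F)\,\ud\mu .
\]
Insert the expressions for $F$ and $F'$ and use Fubini's theorem. The result is \eqref{identity} integrated against $h$.
\end{proof}

\begin{lemma}\label{lem_apriori}
Assume $\HH$, write $g:=g_a^\phi$, and let $V$ be a solution up to $a$. The measure $B\mapsto\E_x\int_0^{T_a}1_B(V_t)\,\ud t$ on $[0,a]$ has a density $m\leq\cW g$. For all Borel $B\subset(0,a)$, $\beta>\Phi(0)$ and $\lambda>0$,
\begin{equation}\label{ui}
\int_B|\phi|\,m\,\ud y\leq\int_B(g+\lambda\phi^-)\,\ud y+e^{\beta a}\int_{\{\cW g>\lambda e^{-\beta a}\}}g\,\ud y .
\end{equation}
In particular, $\E_x\int_0^{T_a}(1+|\phi(V_t)|)\,\ud t<\infty$.
\end{lemma}
\begin{proof}
(i) We first show that $V$ spends no time at zero. If $V_t=0$ with $t<T_a$, then \eqref{sde} gives
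\[
X_t-X_{t-s}\leq\int_{t-s}^t\phi(V_u)\,\ud u,\qquad0<s\leq t .
\]
By Lebesgue's differentiation theorem, $\limsup_{s\downarrow0}(X_t-X_{t-s})/s\leq\phi(0)$ for almost every such $t$. On the other hand, a.s.\ $\limsup_{s\downarrow0}X_s/s$ equals $c$ in the case of bounded variation and $+\infty$ otherwise (Theorems 43.20 and 47.1 of \cite{S}). By time reversal and Fubini's theorem, a.s.\ the same is true of $\limsup_{s\downarrow0}(X_t-X_{t-s})/s$ for almost every $t$. Since $W(0)\phi(0)<1$, the set $\{t<T_a:V_t=0\}$ is a.s.\ Lebesgue null.

(ii) Apply Lemma \ref{lem_identity} with $\omega=0$, $\theta=0$ and $\tau=\tau_N$. By (i) and $1-W(0)\phi>0$, the measure $\mu$ has a density $m_N$, and $(1+|\phi|)m_N\in L^1$. In view of \eqref{W_basic}, the identity \eqref{identity} reads
\[
m_N=\cW f_N,\qquad f_N(y):=\p_x(V_{\tau_N}>y)-1_{\{y<x\}}+\phi(y)m_N(y).
\]
Thus $m_N\leq\cW(1+\phi^+m_N)$, whereas $\cW g=\cW(1+\phi^+\cW g)$. So $u:=(m_N-\cW g)^+$ satisfies $u\leq\cW(\phi^+u)$, and $u=0$ by Lemma \ref{lem_contraction}. It follows that
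\[
m_N\leq\cW g,\qquad\phi^+m_N\leq g-1,\qquad f_N\leq g-\phi^-m_N .
\]
Let $G:=\{y:e^{\beta y}m_N(y)>\lambda\}\subset\{\cW g>\lambda e^{-\beta a}\}$. Lemma \ref{lem_kato}(ii) gives $\int_G\phi^-m_N\leq e^{\beta a}\int_Gg$. Outside $G$ we have $m_N\leq\lambda$. This proves \eqref{ui} for $m_N$, and we conclude by monotone convergence as $N\to\infty$.
\end{proof}

\section{Resolvent measures}\label{sec_resolvent}

In this section we assume $\HH$, and fix $\omega$ and $\theta$ as in \eqref{def_E}.

\subsection{The resolvent formula}

\begin{theorem}[Resolvent]\label{thm_resolvent}
(i) For each $x>0$ there is a function $w(x,\cdot)$ on $(0,x)$, unique up to null sets, such that $(1+|\phi|)\,w(x,\cdot)$ is integrable and, for almost every $y\in(0,x)$,
\begin{equation}\label{volterra}
\big(1-W(0)\phi(y)\big)w(x,y)=W(x-y)+\int_y^x\big(W'(z-y)\phi(z)+W(z-y)\omega(z)\big)w(x,z)\,\ud z .
\end{equation}
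This function is nonnegative. We set $w(x,y):=0$ for $y\geq x\geq0$.

(ii) The function
\[
r_\theta(x):=e^{\theta x}+\int_0^x\big(\omega(y)+\theta\phi(y)-\psi(\theta)\big)e^{\theta y}w(x,y)\,\ud y,\qquad x\geq0,
\]
is strictly positive. For $0\leq x\leq a$, every solution up to $a$ satisfies $\E_x(T_a)<\infty$,
\begin{equation}\label{exit}
\E_x\Big(e^{-\int_0^{T_a}\omega(V_s)\ud s-\theta R_{T_a}}\Big)=\frac{r_\theta(x)}{r_\theta(a)},
\end{equation}
and, for every Borel set $B\subset[0,a]$,
\begin{equation}\label{resolvent}
\E_x\Big(\int_0^{T_a}e^{-\int_0^t\omega(V_s)\ud s-\theta R_t}1_{\{V_t\in B\}}\,\ud t\Big)=\int_B\Big(w(a,y)\frac{r_\theta(x)}{r_\theta(a)}-w(x,y)\Big)\ud y .
\end{equation}
\end{theorem}
\begin{proof}
We use Theorem \ref{thm_exist}(i), but not Theorem \ref{thm_exist}(ii). Fix $a>0$, and call $u$ \emph{admissible} if $(1+|\phi|)u\in L^1$. By \eqref{W_basic}, for $x\leq a$ a solution of \eqref{volterra}, extended by zero to $(0,a)$, satisfies
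\begin{equation}\label{volterra_op}
u=\cW\big(1_{(0,x)}+\phi u+\cI(\omega u)\big).
\end{equation}
For $x=a$ the two equations are the same.

(1) Suppose that $d$ is admissible and $d=\cW(\phi d+\cI(\omega d))$. With $\bar\omega:=\sup_{[0,a]}\omega$, Lemma \ref{lem_kato}(i) gives
\[
|d|\leq\cW\big(\phi|d|+\bar\omega\,\cI|d|\big)\leq\cW\big(\phi^+|d|+\bar\omega\,\cI|d|\big).
\]
So $d=0$ by Lemma \ref{lem_contraction}. As $a$ is arbitrary, this proves the uniqueness in (i).

(2) Let $V$ be a solution up to $a$. By Lemma \ref{lem_apriori}, $\E_x(T_a)<\infty$ and the left side of \eqref{resolvent} has an admissible density $m$. Put $p:=\E_x(\cE_{T_a})>0$. Taking $\tau=\tau_N$ in \eqref{identity} and letting $N\to\infty$, dominated convergence yields
\begin{equation}\label{eq_m}
m=\cW\big(p-1_{(0,x)}+\phi m+\cI(\omega m)\big).
\end{equation}
For a solution started from $0$, this shows that $m/p$ is a nonnegative admissible solution of \eqref{volterra} with $x=a$. Hence (i) holds. For general $x$, comparing \eqref{eq_m} with \eqref{volterra_op} and using (1) gives
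\begin{equation}\label{m_formula}
m=p\,w(a,\cdot)-w(x,\cdot).
\end{equation}

(3) It remains to find $p$. The process
\[
G_t:=\cE_te^{\theta V_t}=\exp\Big(\theta(x+X_t-L_t)-\int_0^t\omega(V_s)\,\ud s\Big)
\]
is the product of the martingale $e^{\theta X_t-\psi(\theta)t}$ and a continuous process of finite variation. Thus $G_t+\int_0^tG_s\,(\omega+\theta\phi-\psi(\theta))(V_s)\,\ud s$ is a local martingale, and it is bounded on $[0,\tau_N]$. Taking expectations and letting $N\to\infty$, we get
\[
pe^{\theta a}+\int_0^a\big(\omega(y)+\theta\phi(y)-\psi(\theta)\big)e^{\theta y}m(y)\,\ud y=e^{\theta x}.
\]
By \eqref{m_formula}, this says that $p\,r_\theta(a)=r_\theta(x)$. The case $x=0$, where $r_\theta(0)=1$, shows that $r_\theta(a)>0$. Now \eqref{exit} and \eqref{resolvent} follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exist}(ii)}\label{sec_unique}
Let $V^1$ and $V^2$ be solutions up to $a$, with passage times $T^1$ and $T^2$. We claim that $\hat V:=V^1\vee V^2$, stopped at $T^1\wedge T^2$, is also a solution up to $a$.

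On $[0,T^1\wedge T^2]$, the process $D:=V^1-V^2=L^2-L^1+R^1-R^2$ has finite variation. Denote continuous parts by a superscript $c$. Approximating $v\mapsto v^+$ by $C^1$ functions whose derivatives increase to $1_{(0,\infty)}$, we obtain
\[
D_t^+=\int_0^t1_{\{D_s>0\}}\ud D_s^c+\sum_{s\leq t}\Delta(D^+)_s .
\]
Now $\hat V=V^2+D^+$, and $\hat V_t=(\hat V_{t-}+\Delta X_t)^+$ by \eqref{jump}. Therefore
\[
\hat V_t-x-X_t+\int_0^t\phi(\hat V_s)\,\ud s=\int_0^t\big(1_{\{D_s>0\}}\ud R_s^{1,c}+1_{\{D_s\leq0\}}\ud R_s^{2,c}\big)+\sum_{s\leq t}(\hat V_{s-}+\Delta X_s)^- .
\]
The right side is nondecreasing, and its Stieltjes measure is carried by $\{s:\hat V_s=0\}$. The claim follows from Skorokhod's lemma.

By \eqref{resolvent} with $\omega=0$ and $\theta=0$, the three solutions have the same finite occupation measure. Comparing total masses gives $\E_x(T^i)=\E_x(T^1\wedge T^2)$ for $i=1,2$, so $T^1=T^2$ a.s. Comparing first moments then gives $\E_x\int_0^{T^i}(\hat V_t-V_t^i)\,\ud t=0$. As $\hat V\geq V^i$, right-continuity shows that $V^1=\hat V=V^2$. \qed

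\subsection{Consequences and special cases}
The passage time used in \cite{PY} is $T_a^+:=\inf\{t>0:V_t>a\}$. It can replace $T_a$ in all our identities.

\begin{corollary}
For $0\leq x\leq a$, we have $T_a^+=T_a$ a.s.
\end{corollary}
\begin{proof}
Take $\omega=0$, $\theta=0$ and $a<a'<a+1$. The function $d:=w(a',\cdot)-w(a,\cdot)$ is nonnegative, being the density in \eqref{resolvent} for the process run from $a$ up to $a'$. On $(0,a+1)$ it satisfies $d=\cW(1_{(a,a')}+\phi d)$. By \eqref{resolvent} and Lemma \ref{lem_contraction} at the level $a+1$,
\[
\E_x(T_{a'}-T_a)=\int d(y)\,\ud y\leq C(a'-a).
\]
Since $T_a\leq T_a^+\leq T_{a'}$, it suffices to let $a'\downarrow a$.
\end{proof}

\begin{corollary}[Infinite horizon]
For almost every $y$, the sequence $w(n,y)/r_\theta(n)$, $n\in\mathbb N$, increases to a limit $v_\theta(y)\in[0,\infty]$. For $x\geq0$ and every Borel set $B\subset[0,\infty)$,
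\[
\E_x\Big(\int_0^\zeta\cE_t1_{\{V_t\in B\}}\,\ud t\Big)=\int_B\big(v_\theta(y)r_\theta(x)-w(x,y)\big)\ud y .
\]
\end{corollary}
\begin{proof}
Monotonicity follows from \eqref{resolvent} with $x=0$. The formula then follows by monotone convergence.
\end{proof}

\begin{remark}
Theorem \ref{thm_resolvent} contains Theorem 4.1 of \cite{PY}. Let $\omega\equiv q$, $\theta=0$ and $\phi=\delta1_{(b,\infty)}$. Let $\mathbb W^{(q)}$ be the scale function of $X_t-\delta t$, and define $\cW^{(q)}$ like $\cW$, with $W^{(q)}$ in place of $W$. Laplace transforms show that
\[
\cW^{(q)}=\cW+q\,\cW\cI\cW^{(q)},\qquad\mathbb W^{(q)}(v)=W^{(q)}(v)+\delta\int_{[0,v]}\mathbb W^{(q)}(v-z)W^{(q)}(\ud z).
\]
By the first identity, an admissible solution of $u=\cW^{(q)}(1_{(0,x)}+\phi u)$ solves \eqref{volterra_op}. By the second, such a solution is
\[
w(x,y)=1_{\{y<b\}}\Big(W^{(q)}(x-y)+\delta\int_b^{x\vee b}\mathbb W^{(q)}(x-z)W^{(q)\prime}(z-y)\,\ud z\Big)+1_{\{y>b\}}\mathbb W^{(q)}(x-y).
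\]
This is the kernel of \cite{PY}, and $r_0(x)=1+q\int_0^xw(x,y)\ud y$ is the function $r^{(q)}$ there (see the proof of their Corollary 4.2). The formula is now valid for all $\delta<0$ as well. Taking $\omega=q_1+q_21_A$ in \eqref{exit} gives the joint Laplace transform of $T_a$, $R_{T_a}$ and the time spent in any Borel set $A$.
\end{remark}

\begin{remark}
Some singular rates give closed formulae. Let $\psi(s)=s^\alpha$ with $1<\alpha<2$, and let $\phi(y)=\kappa y^{1-\alpha}1_{\{y>0\}}$. Then $\rho_a(\phi)=\kappa^+\Gamma(2-\alpha)$, so $\HH$ holds for all $\kappa<1/\Gamma(2-\alpha)$. With $\omega=0$, integrating \eqref{volterra} in $y$ gives
\[
\int_0^xw(x,y)\,\ud y=\frac{x^\alpha}{\Gamma(\alpha+1)}+\frac{\kappa}{\Gamma(\alpha)}\int_0^xw(x,y)\,\ud y .
\]
Hence $\E_x(T_a)=(a^\alpha-x^\alpha)/\big(\alpha(\Gamma(\alpha)-\kappa)\big)$.
\end{remark}

\section{Dividends and capital injection}\label{sec_injection}

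Here we take $\theta=0$, so that $\cE_t=\exp(-\int_0^t\omega(V_s)\ud s)$ is a level-dependent discount factor. The following extends Corollary 4.3 and Proposition 5.1 of \cite{PY}.

\begin{proposition}
Assume $\HH$ and let $0\leq x\leq a$. With $\ell(x):=\int_0^x\phi(y)w(x,y)\,\ud y$,
\[
\E_x\Big(\int_0^{T_a}\cE_t\,\ud L_t\Big)=\ell(a)\frac{r_0(x)}{r_0(a)}-\ell(x).
\]
If $\psi'(0+)>-\infty$ and $\tilde r(x):=x+\int_0^x\big(y\omega(y)+\phi(y)-\psi'(0+)\big)w(x,y)\,\ud y$, then
\[
\E_x\Big(\int_{[0,T_a]}\cE_t\,\ud R_t\Big)=\tilde r(a)\frac{r_0(x)}{r_0(a)}-\tilde r(x).
\]
\end{proposition}
\begin{proof}
The first identity is \eqref{resolvent} integrated against $\phi$. For the second, integration by parts gives
\[
\int_{[0,T_a]}\cE_t\,\ud R_t=a\,\cE_{T_a}-x+\int_0^{T_a}\cE_t\big(V_t\omega(V_t)+\phi(V_t)-\psi'(0+)\big)\ud t-\int_0^{T_a}\cE_t\,\ud M_t,
\]
where $M_t:=X_t-\psi'(0+)t$. The process $M$ is the sum of a square-integrable L\'evy martingale and a compensated compound Poisson process with integrable jumps. Since $\cE\leq1$ and $\E_x(T_a)<\infty$, the last integral has mean zero. Now apply \eqref{exit} and \eqref{resolvent}.
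\end{proof}

\section{Sharpness of the hypothesis}\label{sec_sharp}

We first show that the constant in $\HH$ cannot be improved for any $X$ with $\sigma=0$. For such $X$, let $\overline\Pi(u):=\Pi((-\infty,-u])$ and
\[
\Lambda(y):=\gamma-\overline\Pi(1)+\int_y^1\overline\Pi(u)\,\ud u,\qquad y>0 .
\]
This function is continuous, nonincreasing and integrable near zero. Its limit $\Lambda(0+)$ is $c$ in the case of bounded variation and $+\infty$ otherwise. Choose $\eta>0$ with $\Lambda(\eta)>0$.

\begin{theorem}\label{thm_sharp}
Let $\sigma=0$, $b>0$ and $\kappa\geq0$, and put $\phi(y):=\kappa\Lambda(y-b)1_{\{b<y<b+\eta\}}$. Then $\rho_a(\phi)=\kappa$ for all $a>b$. Thus Theorems \ref{thm_exist} and \ref{thm_resolvent} apply if $\kappa<1$. If $\kappa\geq1$ and $x\leq b<a<b+\eta$, there is no solution up to $a$ on any filtered space.
\end{theorem}
\begin{proof}
By Fubini's theorem, $\Lambda$ has Laplace transform $\psi(s)/s^2$. Together with \eqref{W_measure}, this gives
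\begin{equation}\label{sonine}
W(0)\Lambda(v)+\int_0^vW'(v-y)\Lambda(y)\,\ud y=1
\end{equation}
for almost every $v>0$. The left side is continuous in $v$, as one sees by splitting the integral at $v/2$ and using dominated convergence. So \eqref{sonine} holds for all $v>0$.

Let $\varepsilon<\eta$. By \eqref{sonine}, the integral $\int_{[0,\varepsilon\wedge v]}\phi(v-z)W(\ud z)$ is at most $\kappa$ for $v<b+\eta$, and equals $\kappa$ for $b<v\leq b+\varepsilon$. For $v\geq b+\eta$ it is at most $\kappa\Lambda(\eta-\varepsilon)W(\varepsilon)$, which tends to $\kappa\Lambda(\eta)W(0)\leq\kappa$. Hence $\rho_a(\phi)=\kappa$.

Now let $\kappa\geq1$, and suppose that $V$ is a solution up to $a$. Apply Lemma \ref{lem_identity} with $\omega=0$, $\theta=0$ and $\tau=t\wedge\tau_N$. Multiply \eqref{identity} by $\phi(y)$ and integrate over $(b,a)$, where $W(x-y)=0$. With $J:=\int_{(b,a)}\phi\,\ud\mu\leq N$, Tonelli's theorem and \eqref{sonine} give
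\[
J=\int_b^a\phi(y)\,\E_x\big(W(V_\tau-y)\big)\,\ud y+\kappa J .
\]
The integral on the right must therefore vanish, so $V_\tau\leq b$ a.s. Since $t$ and $N$ are arbitrary, $V$ never exceeds $b$. Then $L\equiv0$, and $x+X_t\leq V_t\leq b$ for all $t$ a.s. This is impossible, because $-X$ is not a subordinator.
\end{proof}

For $\psi(s)=s^\alpha$ we have $\Lambda(y)=y^{1-\alpha}/\Gamma(2-\alpha)$. The critical multiple of the rate $(y-b)^{1-\alpha}1_{\{y>b\}}$ is therefore exactly $1/\Gamma(2-\alpha)$.

Theorem \ref{thm_sharp} does not say that $\HH$ is necessary for each individual rate. For nonnegative rates, existence alone can be characterized exactly.

\begin{theorem}\label{thm_criterion}
Let $X$ be of unbounded variation and let $\phi:[0,\infty)\to[0,\infty)$ be Borel. The following are equivalent.
\begin{itemize}
\item[(a)] For every $a>0$ there is, on some filtered space, a solution up to $a$ started from $0$ with $\p_0(T_a<\infty)>0$.
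\item[(b)] For every $a>0$, the series $g_a^\phi$ in \eqref{def_g} is integrable on $(0,a)$.
\item[(c)] For every $x\geq0$ there is a strong global solution with $\E_x(T_a)<\infty$ for all $a\geq x$.
\end{itemize}
If $\sigma>0$, these conditions are also equivalent to the local integrability of $\phi$, and hence to $\HH$.
\end{theorem}
\begin{proof}
Proposition \ref{prop_construction} shows that (b) implies (c), and (c) clearly implies (a). Assume (a), and choose $N$ with $p:=\p_0(\tau_N=T_a)>0$. Apply Lemma \ref{lem_identity} with $\omega=0$, $\theta=0$ and $\tau=\tau_N$. Since $W(0)=0$, the measure $\mu$ has a density $m$ on $(0,a)$, and $m\geq\cW(p+\phi m)$. The integrable function $f:=p+\phi m$ thus satisfies $f\geq p+\phi\cW f$. Iterating gives $f\geq p\,g_a^\phi$, which proves (b).

Condition (b) implies local integrability, because $g_{a+1}^\phi\geq W(1)\phi$ on $(0,a)$. For $\sigma>0$ the converse follows from Remark \ref{rem_H}(ii) and Lemma \ref{lem_contraction}.
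\end{proof}

We make no claim about uniqueness when (b) holds but $\HH$ fails.

\appendix
\section{Construction of the process}\label{app}

The initial value $x$ is fixed throughout. We shall use that the reflection map $f\mapsto f+\sup_{s\leq\cdot}(-f_s)^+$ is $2$-Lipschitz for the supremum norm on each $[0,t]$.

\subsection{Monotone limits of solutions}

\begin{lemma}\label{lem_limit}
Let $\phi_n$ satisfy $\HH$ and converge almost everywhere to a Borel function $\phi$. Suppose that $-\chi_-\leq\phi_n\leq\chi_+$ with $\chi_\pm\geq0$, where $\chi_-$ is integrable and vanishes on some $(a_0,\infty)$, and $g_a^{\chi_+}\in L^1(0,a)$ for all $a$. Let $V^n$ be strong global solutions for $\phi_n$, and suppose that the sequence $(V^n)$ is monotone. Then its limit $V$ is a strong global solution for $\phi$, and $\E_x(T_a)<\infty$ for all $a\geq x$.
\end{lemma}
\begin{proof}
(1) Above the level $a_0\vee x$, the process $V^n$ is not reflected and $\phi_n\geq0$. Considering its last visit to $[0,a_0\vee x]$ before $t$, and recalling that it has no positive jumps, we find
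\[
0\leq V_t^n\leq\overline V_t:=(a_0\vee x)+X_t-\inf_{s\leq t}X_s .
\]
So $V$ is finite and progressively measurable for the augmented filtration of $X$.

Fix $a>a_0\vee x$ and let $\tau:=\inf\{t:\overline V_t\geq a\}$. Then $\tau\leq T_a(V^n)$ for all $n$, and $\tau\uparrow\infty$ as $a\uparrow\infty$. Write
\[
g:=g_a^{\chi_+}\geq g_a^{\phi_n},\qquad|\!|\!|Z|\!|\!|:=\E_x\int_0^\tau|Z_t|\,\ud t .
\]
By Lemma \ref{lem_apriori}, $\E_x(\tau)<\infty$ and
\begin{equation}\label{krylov}
|\!|\!|f(V^n)|\!|\!|\leq\int_0^a|f|\,\cW g\,\ud y
\end{equation}
for all Borel $f$. By dominated convergence, \eqref{krylov} holds with $V$ in place of $V^n$ when $f$ is continuous. This is an inequality between finite measures on $[0,a]$, so it extends to all Borel $f$.

(2) Write $h^K:=(h\wedge K)\vee(-K)$. For continuous $f$, step (1) gives
\[
|\!|\!|\phi_n^K(V^n)-\phi^K(V)|\!|\!|\leq\int_0^a\big(|\phi_n^K-\phi^K|+2|\phi^K-f|\big)\cW g\,\ud y+|\!|\!|f(V^n)-f(V)|\!|\!| .
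\]
Continuous functions are dense in $L^1(\cW g\,\ud y)$. Hence, for each $K$,
\begin{equation}\label{conv_K}
\lim_{n\to\infty}|\!|\!|\phi_n^K(V^n)-\phi^K(V)|\!|\!|=0 .
\end{equation}

(3) The function $\chi_+$ is finite almost everywhere on $(0,a)$, since $\chi_+W(a-\cdot)\leq g$. Let $B_K:=\{y\in(0,a):\chi_+(y)+\chi_-(y)>K\}$, and fix $\beta>\Phi(0)$. By \eqref{ui}, for every $\lambda>0$,
\[
\epsilon_K:=\sup_n|\!|\!|(\phi_n-\phi_n^K)(V^n)|\!|\!|\leq\int_{B_K}(g+\lambda\chi_-)\,\ud y+e^{\beta a}\int_{\{\cW g>\lambda e^{-\beta a}\}}g\,\ud y .
\]
Letting $K\to\infty$ and then $\lambda\to\infty$ shows that $\epsilon_K\to0$. For $K'>K$, \eqref{conv_K} gives $|\!|\!|(\phi^{K'}-\phi^K)(V)|\!|\!|\leq\epsilon_K$. So $|\!|\!|(\phi-\phi^K)(V)|\!|\!|\leq\epsilon_K$ by monotone convergence. Together with \eqref{conv_K}, this proves that $|\!|\!|\phi(V)|\!|\!|<\infty$ and
\[
\lim_{n\to\infty}|\!|\!|\phi_n(V^n)-\phi(V)|\!|\!|=0 .
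\]

(4) Along a subsequence, $\int_0^\cdot\phi_n(V^n_s)\ud s\to\int_0^\cdot\phi(V_s)\ud s$ uniformly on $[0,\tau]$ a.s. By continuity of the reflection map, and monotonicity in $n$, $V^n\to V$ uniformly on $[0,\tau]$. In particular $V$ is c\`adl\`ag and solves \eqref{sde} there. As $a$ is arbitrary, $V$ is a strong global solution.

Finally, locally uniform convergence gives $T_a(V)\leq\liminf_nT_{a+1}(V^n)$ for every $a\geq x$. The expectation of the right side is finite by Fatou's lemma and Lemma \ref{lem_apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exist}(i)}

\begin{proposition}\label{prop_construction}
Let $\phi$ be Borel, with $\phi^-$ integrable and of bounded support, and with $g_a^\phi\in L^1(0,a)$ for all $a$. If $X$ is of bounded variation, assume also that $\sup\phi<c$. Then \eqref{sde} has a strong global solution with $\E_x(T_a)<\infty$ for all $a\geq x$.
\end{proposition}
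\begin{proof}
We construct a solution $V^\phi$ for successively larger classes of rates satisfying these assumptions. In each class we keep the property
\begin{equation}\label{order}
\phi\leq\tilde\phi\quad\Longrightarrow\quad V^\phi\geq V^{\tilde\phi}.
\end{equation}

(1) \emph{Bounded Lipschitz rates.} Picard iteration gives a strong global solution. To prove \eqref{order}, let $D:=V^{\tilde\phi}-V^\phi$ and suppose that $D_t>0$. Put $s:=\sup\{u\leq t:D_u\leq0\}$. Jumps preserve order by \eqref{jump}, so $D_s\leq0$. On $(s,t]$, the process $V^{\tilde\phi}$ is positive and hence not reflected. Thus, for $u\in(s,t]$,
\[
D_u\leq\int_s^u\big(\phi(V_v^\phi)-\tilde\phi(V_v^{\tilde\phi})\big)\ud v\leq\mathrm{Lip}(\tilde\phi)\int_s^uD_v\,\ud v .
\]
Gronwall's lemma gives $D_t\leq0$, a contradiction.

(2) \emph{Bounded Borel rates.} Choose constants $K,K',a_0\geq0$ with $-K1_{[0,a_0]}\leq\phi\leq K'$ and $W(0)K'<1$. Define
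\[
\phi_j(y):=j\int_y^{y+1/j}\phi(z)\,\ud z,\qquad\phi_{n,k}:=\min_{n\leq j\leq k}\phi_j,\qquad\phi_{n,\infty}:=\inf_{j\geq n}\phi_j .
\]
All these functions obey the same two bounds, and so satisfy $\HH$ by Remark \ref{rem_H}(i). The $\phi_{n,k}$ are Lipschitz, nonincreasing in $k$ and nondecreasing in $n$. Also, $\phi_{n,\infty}\uparrow\phi$ almost everywhere.

We apply Lemma \ref{lem_limit} with $\chi_+=K'$ and $\chi_-=K1_{[0,a_0]}$, which is allowed by Lemma \ref{lem_contraction}. By (1), $\lim_kV^{\phi_{n,k}}$ is a solution for $\phi_{n,\infty}$. These solutions are nonincreasing in $n$. By the same lemma,
\[
V^\phi:=\lim_n\lim_kV^{\phi_{n,k}}
\]
is a solution for $\phi$. The map $\phi\mapsto\phi_{n,k}$ is monotone, so \eqref{order} is preserved.

(3) \emph{General rates.} The functions $(\phi\wedge n)\vee(-k)$ and $\phi\wedge n$ satisfy $\HH$ by Remark \ref{rem_H}(i), and lie between $-\phi^-$ and $\phi^+$. The solutions $V^{(\phi\wedge n)\vee(-k)}$ from (2) are nondecreasing in $k$ and nonincreasing in $n$. Two applications of Lemma \ref{lem_limit} with $\chi_\pm=\phi^\pm$, first as $k\to\infty$ and then as $n\to\infty$, complete the construction.
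\end{proof}

Now let $\phi$ satisfy $\HH$, and fix $a\geq x$. The rate $\phi1_{[0,a]}$ also satisfies $\HH$. By Lemma \ref{lem_contraction} and Remark \ref{rem_H}(i), Proposition \ref{prop_construction} applies to it. The resulting process, stopped at $T_a$, is a strong solution up to $a$ for $\phi$. \qed

\end{document}
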